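\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
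\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Irreducible modules from Weyl modules]{Irreducible modules over transitive graded Lie algebras from Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any transitive graded Lie algebra, for instance a graded subalgebra of the Witt algebra $W_n^+$ containing the translations. A Weyl module $P$ and a $\g_0$-module $M$ give a $\g$-module $F(P,M)=P\otimes M$. For $M$ irreducible over the reductive part of $\g_0$, we prove that $F(P,M)$ is irreducible for all irreducible $P$ if and only if $\g$ is of infinite type in every direction and $F(P,M)$ is irreducible for two choices of $P$: the polynomials and the delta functions. For these algebras we also give an irreducibility criterion for each single pair $(P,M)$. This extends the theorem of Liu, Lu and Zhao on $W_n^+$. It determines all irreducible $F(P,M)$ over the Hamiltonian and contact algebras.
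\end{abstract}
\maketitle

\noindent{\em Keywords:} irreducible module, transitive Lie algebra, Shen's homomorphism, Weyl algebra

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B70

\section{Introduction}

All vector spaces are over $\C$, and $\Z_+$ is the set of nonnegative integers.

Let $W_n^+$ be the Lie algebra of derivations of $A=\C[t_1,\dots,t_n]$, and let $D$ be the Weyl algebra of differential operators on $A$. Shen's homomorphism \cite{Sh} makes the tensor product $F(P,M)$ of a $D$-module $P$ and a $\gl_n$-module $M$ into a $W_n^+$-module. Liu, Lu and Zhao \cite[Theorem 3.1]{LLZ} proved that $F(P,M)$ is irreducible for all irreducible $P$ when $M$ is irreducible and not an exterior power of $\C^n$. They also settled the exterior powers. These modules underlie the classification of weight modules in \cite{XL,GS}, and an analogue on affine varieties was proved in \cite{BNZ}.

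Smaller algebras of vector fields have been studied one at a time. Hu and L\"u \cite{HL} obtained the complete answer for divergence zero vector fields. For the Hamiltonian and contact algebras, the results known to us concern special $P$. Induced modules and their pseudoalgebra versions are treated in \cite{R1,R2,Kos,BDK}, and Hamiltonian tensor fields on a torus in \cite{FT,EP}. The aim of this paper is to decide for which graded Lie algebras, and for which $M$, the conclusion of \cite[Theorem 3.1]{LLZ} holds.

Let $\g=\bigoplus_{i\ge-d}\g_i$ be a transitive graded Lie algebra. It need not be simple or primitive. We call $\g$ \emph{ample} if
\[
(\ad a)^j\g\not\subseteq\g_{\ge0}\qquad\text{for all } 0\ne a\in\g_{<0}\text{ and all }j\in\Z_+ .
\]
For a graded subalgebra of $W_n^+$ containing $\partial_1,\dots,\partial_n$, this says that $\ad a$ is not nilpotent on $\g$ for any nonzero constant vector field $a$. Let $\Delta$ be the $D$-module of delta functions at the origin. Let $M$ be an irreducible module, of any dimension, over the reductive quotient of $\g_0$ defined in Section 2.1. We show that \emph{$F(P,M)$ is irreducible over $\g$ for all irreducible $P$ if and only if $\g$ is ample and $F(A,M)$ and $F(\Delta,M)$ are irreducible}, see Theorem \ref{main}. This property depends only on the annihilator of $M$. For finite-dimensional $M$ it means that $U(\g)$ maps onto $D\otimes\End M$.

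The ``if'' part holds for every irreducible $\g_0$-module. The necessity of ampleness does not, see Example \ref{takiff}. For ample $\g$ we also treat each pair $(P,M)$ separately: reducibility is always caused by images or kernels of differential operators that do not depend on $P$, see Theorem \ref{pair}. We give no criterion for a single pair when $\g$ is not ample. For the four Cartan series we list all reducible $F(P,M)$, see Theorem \ref{cartan}. This contains the irreducibility criteria of \cite{LLZ,HL}.

The use of the density theorem and of operators $f\otimes r$ comes from \cite{LLZ}. An ideal like the one in Theorem \ref{main}(c) is used as a sufficient condition in \cite{SC}. The operator-valued maps in Section 2.3 are conformal endomorphisms, and Theorem \ref{main} is related to the one-variable Burnside theorems of \cite{BKL,Kol}. Section 2.2 borrows the use of characteristic varieties from \cite{GQS} and the subalgebra of locally finite elements from \cite{Fe}.

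Section 2 constructs the modules and shows that an ample algebra produces operators depending on an arbitrary function. Section 3 proves the two general criteria. Section 4 contains the Cartan series and further examples.

\section{Preliminaries}

\subsection{Transitive graded Lie algebras and Shen's homomorphism}

Let $\g=\bigoplus_{i\ge-d}\g_i$ be a graded Lie algebra with all $\dim\g_i<\infty$. Put $\fn=\g_{<0}$, $\fp=\g_{\ge0}$, $\g_+=\g_{>0}$ and $n=\dim\fn$. We always assume that $n\ge1$ and that $\g$ is \emph{transitive}, that is, no nonzero element of $\fp$ commutes with $\fn$.

Let $\fu$ be the ideal of those elements of $\g_0$ that act as zero on all composition factors of $\fn$. By Engel's theorem it contains every ideal of $\g_0$ acting nilpotently on $\fn$. The quotient $\fl=\g_0/\fu$ is reductive. If $\fn$ is a completely reducible $\g_0$-module, then $\fu=0$.

Let $N=\exp\fn$, let $A=\C[N]$ be its positively graded polynomial algebra, and let $D$ be the Weyl algebra of $A$. For $a\in\fn$ define vector fields by
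\[
(a^Lf)(g)=\tfrac{d}{ds}f(g\exp sa)|_{s=0},\qquad
(a^Rf)(g)=\tfrac{d}{ds}f((\exp sa)g)|_{s=0}.
\]
The algebra $\cH$ generated by $\fn^R$ commutes with $\fn^L$, and $D=A\otimes\cH=\cH\otimes A$ as vector spaces. If $a\ne0$ is homogeneous, then each of $a^L$, $a^R$ equals $\partial_1$ in suitable homogeneous coordinates of the second kind. In particular both are surjective on $A$.

Choose bases $\{a_i\}$ of $\fn$ and $\{x_j\}$ of $\g_0$. For $x\in\g$ and $g\in N$ write $\Ad_gx\equiv\sum f_i(g)a_i+\sum f'_j(g)x_j$ modulo $\g_+$, and set
\begin{equation}\label{tau}
\tau(x)=\sum_i f_ia_i^R\otimes1+\sum_jf'_j\otimes x_j.
\end{equation}
This is the usual formula for the action on modules coinduced from $\fp$, see \cite{Bl}. It defines a homomorphism $\tau:U(\g)\to D\otimes U(\g_0)$, which preserves degrees if $U(\g_0)$ is put in degree $0$. We have $\tau(a)=a^L\otimes1$ for $a\in\fn$, and $\tau(x)\in D\otimes1+1\otimes x$ for $x\in\g_0$.

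For a $D$-module $P$ and a $\g_0$-module $M$, let $F(P,M)$ be $P\otimes M$ with $\g$ acting through $\tau$. If $\g$ is a graded subalgebra of $W_n^+$ containing all $\partial_i$, then \eqref{tau} is the restriction of Shen's map
\[
f\partial_j\mapsto f\partial_j\otimes1+\sum_i\partial_i(f)\otimes E_{ij}.
\]

Let $\fm\subset A$ be the ideal of the identity of $N$. Put $\Delta=D/D\fm$ and $\Delta'=D/\fm D$, and let $\delta,\delta'$ be the classes of $1$. Both modules are free of rank one over $\cH$ and lie in degrees $\le0$. Since $a^L$ and $a^R$ have divergence zero and agree at the identity,
\begin{equation}\label{LR}
a^Lh\delta=ha^R\delta\qquad(a\in\fn,\ h\in\cH).
\end{equation}
Hence $V(M):=F(\Delta,M)$ is induced from the $\fp$-module $\delta\otimes M$. The latter is killed by $\g_+$, and over $\g_0$ it is $M$ twisted by the character $x\mapsto\operatorname{tr}(\ad x|_\fn)$. We also need the right $\g$-module $V'(M)=\Delta'\otimes M^*$.

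\subsection{Ample algebras}

Let $Y$ be the graded dual of the adjoint module, and let $G=\fp^\perp\subset Y$. The annihilator of $U(\fn)G$ is a graded $\fn$-stable subspace of $\fp$. It is zero by transitivity, so $Y=U(\fn)G$. Put
\[
\fa=\{a\in\fn\mid(\ad a)^j\g\subseteq\fp\text{ for some }j\}.
\]
Thus $\g$ is ample if and only if $\fa=0$. The condition on $a$ says that $a^jG=0$ for some $j$. Since $\ad a$ is locally nilpotent on $U(\fn)$, it holds exactly when $a$ is locally nilpotent on $Y$.

For $k\ge1$ let $G^{(k)}$ be the span of all $\eta^{\otimes k}$ with $\eta\in G$, and let $Y^{(k)}=U(\fn)G^{(k)}\subseteq Y^{\otimes k}$. We write $\GK$ for Gelfand--Kirillov dimension over $U(\fn)$.

\begin{lemma}\label{growth}
The set $\fa$ is a graded subspace, and $\fq=\fa\oplus\fp$ is a subalgebra acting locally finitely on $Y$. Moreover $\max_k\GK Y^{(k)}=n-\dim\fa$.
\end{lemma}

\begin{proof}
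Fix $k$ with $\GK Y^{(k)}$ maximal. Take a homogeneous basis $a_1,\dots,a_n$ of $\fn$ and a real number $s\in(0,1]$. Give $a_1$ weight $s$ and the other $a_i$ weight $1$. Each $[a_i,a_j]$ has weight at most $1<1+s$, so the resulting filtration of $U(\fn)$ has associated graded algebra $S(\fn)$.

Filter $Y^{(l)}$ accordingly, with $G^{(l)}$ in weight $0$. Let $Z_l(s)\subseteq\fn^*$ be the support of the finitely generated $S(\fn)$-module $\gr Y^{(l)}$. The weight of a monomial lies between $s$ times its length and its length. Hence $\dim Z_l(s)=\GK Y^{(l)}$ for all $s$.

\medskip\noindent{\bf Claim 1.} $Z_k(s)$ is a linear subspace containing every $Z_l(s)$.

A point $\zeta$ lies in $Z_l(s)$ if and only if there is a functional $\varphi\neq0$ on $\gr Y^{(l)}$ with $\varphi(ay)=\zeta(a)\varphi(y)$ for all $a\in\fn$ and all $y$. In that case $\varphi(\eta^{\otimes l})$ is a nonzero polynomial in $\eta\in G$. The inclusion $Y^{(l+l')}\subseteq Y^{(l)}\otimes Y^{(l')}$ induces a map
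\[
\gr Y^{(l+l')}\to\gr Y^{(l)}\otimes\gr Y^{(l')}
\]
which intertwines $a$ with $a\otimes1+1\otimes a$. If $\varphi,\varphi'$ belong to $\zeta,\zeta'$, the pullback of $\varphi\otimes\varphi'$ belongs to $\zeta+\zeta'$. It is nonzero because a product of nonzero polynomials is nonzero. So $Z_l(s)+Z_{l'}(s)\subseteq Z_{l+l'}(s)$.

The grading of $\g$ gives a $\C^*$-action which preserves $Z_l(s)$ and contracts it to $0$. So all its irreducible components contain $0$. Let $Z$ be a component of $Z_k(s)$ of top dimension and let $Z'$ be a component of any $Z_l(s)$. The closure of $Z+Z'$ is irreducible, contains $Z$ and $Z'$, and has dimension at most $\dim Z$. It therefore equals $Z$. Thus $Z_l(s)\subseteq Z=Z_k(s)$ and $Z+Z=Z$. A Zariski closed additive submonoid of $\C^n$ is a linear subspace, and Claim 1 follows.

Let $\fb(s)\subseteq\fn$ be the annihilator of $Z_k(s)$. Its dimension is $n-\GK Y^{(k)}$. The space $\fb(1)$ is graded, does not depend on the basis, and contains $\fa$.

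\medskip\noindent{\bf Claim 2.} Every homogeneous $a\in\fb(1)$ lies in $\fa$.

We may assume that $a=a_1$. Each $\fb(s)$ has a basis contained in $\{a_1\}\cup\operatorname{span}(a_2,\dots,a_n)$. For $s<1$ this holds because the ideal of $Z_k(s)$ is homogeneous for the weights. For $s=1$ it holds because $a_1\in\fb(1)$.

A vector $b$ of this form belongs to $\fb(s)$ if and only if, for some $q$, the space $b^qG^{(k)}$ lies in a finite sum of spaces $uG^{(k)}$, where the $u$ are monomials of smaller weight than $b^q$. Such a relation imposes finitely many strict inequalities on $s$. Therefore $\fb(s)\subseteq\fb(s')$ for $s'$ near $s$, and equality holds by dimension. So $\fb(s)$ is constant on $(0,1]$.

Take $s=1/(2d)$. By Claim 1, $a$ vanishes on $Z_1(s)$. Hence there is $q$ such that, for homogeneous $y\in G$, the vector $a^qy$ is a sum of terms $ua^jy'$. Here $y'\in G$ is homogeneous, $u$ is a monomial of length $l$ in $a_2,\dots,a_n$, and $l+js<qs$. We may keep only the terms of the same degree as $a^qy$. The degrees of $y,y'$ lie in $[1,d]$ and those of the $a_i$ in $[-d,-1]$. So these terms satisfy
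\[
2dl<q-j\le(l+1)d .
\]
This forces $l=0$ and $j<q$. Thus $\C[a]G$ is finite-dimensional. As $a$ lowers degrees, it is nilpotent there. Claim 2 follows.

\medskip
Let $a,a'\in\fb(1)$ be homogeneous. For all $t\in\C$ the element $e^{t\ad a}a'$ acts on $Y$ as $e^{ta}a'e^{-ta}$, so it lies in $\fa\subseteq\fb(1)$. Hence $\fb(1)$ is a subalgebra. By Claim 2 and the PBW theorem it acts locally finitely on $Y$, and then locally nilpotently by degree. So $\fb(1)=\fa$.

Since $G^{(k)}$ is $\fp$-stable, $Y^{(k)}$ is a $\g$-module, and its filtration for $s=1$ is $U_j(\g)G^{(k)}$. So $\gr Y^{(k)}$ is an $S(\g/\fp)$-module with a compatible action of $\fp$. Its annihilator, and hence the radical of its annihilator, is $\fp$-stable. This gives $[\fp,\fa]\subseteq\fq$. Finally, $\fp$ acts locally finitely on $Y$ by degree, and $U(\fq)=U(\fa)U(\fp)$.
\end{proof}

\subsection{Operators depending on a function}

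Fix a nonzero $\g_0$-module $M$. Let $R$ be the image of $U(\g_0)$ in $\End M$, let $E=D\otimes R$, and let $B$ be the image of $U(\g)$ in $E$. We identify $D$ with $D\otimes1$, and write $\tau$ also for the map $U(\g)\to B$.

For $y=\exp a\in N$ put $\rho_y=\exp(-\ad a^L)$. This automorphism of $E$ preserves $B$, fixes $\cH\otimes R$ pointwise, and satisfies $(\rho_yf)(g)=f(gy^{-1})$ for $f\in A$. For $b\in E$ write $\rho_y(b)=\sum_kf_k(y)b_k$ with $f_k\in A$ and $b_k\in E$.

\begin{lemma}\label{star}
Let $\Omega$ be an $(E,A)$-bimodule and put $b*\omega=\sum_kb_k\omega f_k$.
\begin{itemize}
\item[(1)] This is an action of $E$ which agrees with the given one on $\cH\otimes R$.
\item[(2)] If $f\omega=\omega f$ for all $f\in A$, then $\fm*\omega=0$.
\item[(3)] A right $A$-submodule of $\Omega$ is stable under the given action of $B$ if and only if it is stable under the $*$-action of $B$.
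\end{itemize}
The same holds with left and right interchanged.
\end{lemma}

\begin{proof}
View $\Omega$ as a module over the algebra $E\otimes A$ of polynomial maps $\beta:N\to E$. Sending $\beta$ to $y\mapsto\rho_y(\beta(y))$ is an $A$-linear algebra automorphism which maps $B\otimes A$ onto itself. This gives (1) and (3). In (2), $f*\omega$ is $\omega$ multiplied by the constant function $g\mapsto f(gg^{-1})$.
\end{proof}

Let $P$ be a $D$-module and $F=F(P,M)$. Let $\cE$ be the $E$-bimodule $\Delta\otimes R\otimes\Delta'$. For $h,h'\in\cH$, attach to
\[
v=h\delta\otimes w\in V(M),\quad
\theta=\delta'h\otimes\ell\in V'(M),\quad
c=h\delta\otimes r\otimes\delta'h'\in\cE
\]
the maps $v_P:P\to F$, $\theta_P:F\to P$ and $c:D\to E$ given by
\[
v_P(p)=hp\otimes w,\qquad\theta_P(p\otimes w')=\ell(w')hp,\qquad c(x)=hxh'\otimes r,
\]
and extend linearly. Apply Lemma \ref{star} to $\Hom(P,F)$, $\Hom(F,P)$ and $\Hom(A,E)$. Here $A$ acts through $P$ in the first two cases and through the argument in the third. By (1) and (2), the assignments $v\mapsto v_P$, $\theta\mapsto\theta_P$ and $c\mapsto c|_A$ are homomorphisms for the $*$-actions, the last one on both sides.

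Put $C=\{c\in\cE\mid c(A)\subseteq B\}$ and $I=\sum_{c\in C}c(A)$.

\begin{lemma}\label{field}
\begin{itemize}
\item[(1)] $C$ is a $B$-subbimodule of $\cE$, $I$ is an ideal of $B$, and $c(D)\subseteq I$ for $c\in C$.
\item[(2)] If $r\in R$ and $A\otimes r\subseteq B$, then $D\otimes RrR\subseteq B$.
\item[(3)] If $\g$ is ample, then $I\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). Apply Lemma \ref{star}(3) on both sides, first to $\Hom(A,B)$ and then to the $A$-span of the maps $c|_A$ with $c\in C$. This proves the first two assertions. By \eqref{LR} we have $(a^Lc)(x)=c(a^Rx)$. The third assertion follows since $D=\cH A$.

(2). We have $\delta\otimes r\otimes\delta'\in C$, so $D\otimes r\subseteq B$ by (1). The set of all $r$ with $D\otimes r\subseteq B$ is an ideal of $R$, because $\tau(x)\in D\otimes1+1\otimes x$ for $x\in\g_0$.

(3). By Lemma \ref{growth} there is $k$ with $\GK Y^{(k)}=n$. Let $B_k$ be the span of the products $\tau(x_1)\cdots\tau(x_k)$ with $x_i\in\g$. Under the adjoint action of $\fn$ it is a graded quotient of $\g^{\otimes k}$. By \eqref{tau}, the symbol of order $k$ of such a product is the scalar function
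\[
(g,\eta)\mapsto\prod_i\langle\eta,\Ad_gx_i\rangle\quad\text{on } N\times G .
\]
So the kernel of $\g^{\otimes k}\to B_k$ is orthogonal to $Y^{(k)}$, and $Y^{(k)}$ embeds in the graded dual $B_k^\vee$.

We have $B_k\subseteq A\otimes E'$ for a finite-dimensional graded subspace $E'$ of $\cH\otimes R$, and $\fn$ acts only on the factor $A$. As $A^\vee\cong U(\fn)$, the module $B_k^\vee$ is finitely generated. It is not a torsion module, since $\GK B_k^\vee=n$. So it has a nonzero map to the skew field of fractions of $U(\fn)$. Clearing denominators on the right and taking a homogeneous component, we get a nonzero homogeneous homomorphism $B_k^\vee\to U(\fn)$. Its dual is a nonzero homogeneous $\fn$-homomorphism $\gamma:A\to B_k$.

A homogeneous endomorphism of $A$ commuting with $\fn^L$ is determined by its composite with evaluation at the identity, and therefore lies in $\cH$. Thus $\gamma(f)=\sum_jh_j(f)e_j$ with $h_j\in\cH$ and $e_j\in E'$. Since $a^R(f)=a^Rf-fa^R$ in $D$, it follows that $\gamma=c|_A$ for some $c\in\cE$. Then $c\in C$ and $I\ne0$.
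\end{proof}

\section{Irreducibility of the modules $F(P,M)$}

Endomorphisms of an irreducible $D$-module $P$ are scalars. So by the density theorem, any linearly independent vectors $p_1,\dots,p_q\in P$ can be sent to arbitrary vectors of $P$ by one element of $D$. We also use two published results.
\begin{itemize}
\item A reductive group of automorphisms of a finite-dimensional Lie algebra preserves a Levi subalgebra \cite{Mo}. In particular, a graded finite-dimensional Lie algebra has a graded Levi subalgebra.
\item If $M$ is an irreducible module over a reductive Lie algebra, then $[\fb,\fb]M\ne M$ for some Borel subalgebra $\fb$ \cite{BB}.
\end{itemize}

\begin{theorem}\label{main}
Let $\g$ be a transitive graded Lie algebra and $M$ an irreducible $\g_0$-module with $\fu M=0$. The following are equivalent.
\begin{itemize}
\item[(a)] $F(P,M)$ is irreducible over $\g$ for every irreducible $D$-module $P$.
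\item[(b)] $\g$ is ample, and $F(A,M)$ and $F(\Delta,M)$ are irreducible.
\item[(c)] The image $B$ of $U(\g)$ contains $D\otimes J$ for a nonzero ideal $J$ of $R$.
\end{itemize}
The implications {\rm(b)$\Rightarrow$(c)$\Rightarrow$(a)} hold without the assumption $\fu M=0$.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(c). By Lemma \ref{field}, $C$ is a nonzero $B$-subbimodule of $\cE$. Multiplication by $\g_+$ on the left raises the degree in $\Delta$, and on the right it raises the degree in $\Delta'$. These degrees are at most $0$. So there is $0\ne c\in C$ with $\g_+c=c\g_+=0$.

Embed the bimodule $\cE$ in $\Hom(F(A,M),F(\Delta,M))$ by letting $h\delta\otimes r\otimes\delta'h'$ send $f\otimes w$ to $(h'f)(1)\,h\delta\otimes rw$. A homogeneous vector of negative degree in $F(\Delta,M)$ that is killed by $\g_+$ generates a proper submodule, so it is zero. Hence the image of $c$ lies in $\delta\otimes M$. Also $F(A,M)=U(\g_+)(1\otimes M)$ by irreducibility, so $c$ vanishes on $\g_+F(A,M)=\fm\otimes M$. Therefore $c=\delta\otimes r\otimes\delta'$ with $r\ne0$. Now apply Lemma \ref{field}(2).

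(c)$\Rightarrow$(a). Let $u=\sum p_j\otimes w_j$ with the $p_j$ linearly independent and $w_1\ne0$. Since $M$ is a faithful irreducible $R$-module, $Jw_1=M$. By density, $Bu\supseteq P\otimes Jw_1=F(P,M)$.

(a)$\Rightarrow$(b). Only ampleness needs proof. Suppose that $\fa\ne0$. Put $V=V(M)$, which is irreducible, and $M'=\delta\otimes M$, which is an irreducible $\fl$-module. We shall find a subalgebra $\mathfrak{sl}_2$ and use a residue at infinity on the corresponding line.

\medskip\noindent{\bf Claim 1.} There is an $\mathfrak{sl}_2$-triple $x_+\in\g_k$, $x_0\in\g_0$, $x_-\in\g_{-k}$ with $k>0$ which acts locally finitely on $\g$.

Let $\mathfrak k$ be the largest ideal of $\fq$ contained in $\g_{>d}$. It is the annihilator in $\fq$ of $U(\fq)\g_{>d}^\perp\subseteq Y$. By Lemma \ref{growth}, the graded algebra $\bar\fq=\fq/\mathfrak k$ is finite-dimensional. It agrees with $\fq$ in degrees $\le d$. It acts on $\g/\fq$, because $[\mathfrak k,\g]\subseteq\fp$.

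Let $\fr$ be the radical of $\bar\fq$. The ideal $[\bar\fq,\fr]$ acts nilpotently on every finite-dimensional $\bar\fq$-module. So its degree zero part acts nilpotently on $\fa$ and on $\fn/\fa=\g/\fq$, and lies in $\fu$. Hence the part of degree $\ge0$ of the ideal $\mathfrak j=\fr_{<0}+[\bar\fq,\fr]$ kills $M'$. We obtain a nonzero $\fq$-homomorphism
\[
U(\fq)\otimes_{U(\fp)}M'\to U(\bar\fq/\mathfrak j)\otimes_{U((\bar\fq/\mathfrak j)_{\ge0})}M'
\]
which kills $\fr_{<0}\otimes M'$. Its source is irreducible, since inducing it to $\g$ gives $V$. Thus $\fr_{<0}=0$.

A graded Levi subalgebra of $\bar\fq$ therefore contains $\fa$. Its grading is inner and nontrivial, so it has a root of some degree $k$ with $1\le k\le d$. The triple of this root lifts to $\fq$, because all its relations have degree at most $d$.

The triple acts locally finitely on $Y$ and commutes with the diagonalizable operator $kx_0-2\deg$. On an eigenspace of this operator the eigenvalues of $x_0$ are bounded above, since the degrees are. By $\mathfrak{sl}_2$-theory they are also bounded below, so the eigenspace is finite-dimensional. Thus $Y$, and hence $\g$, is a direct sum of finite-dimensional graded $\mathfrak{sl}_2$-modules. Claim 1 follows, and $SL_2$ acts on $\g$.

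\medskip\noindent{\bf Claim 2.} After conjugating the triple, there are $0\ne\ell\in(M')^*$ and $\mu\in\C$ such that $\ell x_0=\mu\ell$ and all eigenvalues of $x_0$ on $\ell U(\g_0)$ lie in $\mu-\Z_+$.

Choose a Borel subalgebra $\fb$ of $\fl$ with $[\fb,\fb]M'\ne M'$. The centre of $U(\fl)$ acts on $M'$ by scalars. By the Harish-Chandra homomorphism, $U(\fb)$ then acts on $M'/[\fb,\fb]M'$ through a finite-dimensional commutative algebra. So $(M')^*$ contains a $\fb$-eigenvector $\ell$.

The group generated by the $\exp\ad x$, $x\in\g_0$, acts on $\g$ by graded automorphisms and is transitive on the Borel subalgebras of $\fl$. So we may assume that $\fb$ contains the image of $x_0$ and all eigenspaces of $\ad x_0$ in $\fl$ with negative eigenvalue. If $[x_0,x]=jx$, then right multiplication by $x$ lowers the eigenvalues of $x_0$ by $j$. Claim 2 now follows from the PBW theorem.

\medskip
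Extend $\ell$ to $V$ by $\ell(\fn V)=0$, and put $\mathcal L=\ell U(\g)=\ell U(\g_0)U(\g_+)\subseteq V^*$. On $\mathcal L$ the element $x_0$ is diagonalizable with eigenvalues in $\mu+\Z$, and $x_-$ is locally nilpotent. On $V$ the element $x_+$ is locally nilpotent. So for $\eta\in\mathcal L$ and $v\in V$ we can define
\[
\Phi(\eta,v)=\big\langle\eta\exp(-x_-/z)z^{x_0},\ \exp(x_+/z)v\big\rangle\in z^\mu\C[z^{\pm1}].
\]
In $SL_2$ we have
\[
\exp(-x_-/z)\,z^{x_0}\exp(x_+/z)=\sigma\exp(zx_-),\qquad
\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
In the formula for $\Phi$, an element of $\g$ moves past each of the three factors by the adjoint action. Hence, for $x\in\g$,
\begin{equation}\label{Phi}
\Phi\big(\eta,(e^{-z\ad x_-}x)v\big)=\Phi(\eta\,\sigma(x),v),\qquad
\frac{d}{dz}\Phi(\eta,v)=\Phi(\eta,x_-v),
\end{equation}
where $\Phi$ is extended $\C[z]$-linearly. Since $\g_+M'=0$, Claim 2 gives
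\begin{equation}\label{bound}
\Phi(\eta,w)\in z^\mu\C[z^{-1}],\qquad\Phi(\ell,w)=z^\mu\ell(w)\qquad(w\in M').
\end{equation}

Let $Q$ be the $\C[z,\partial_z]$-module with basis $q_j=z^{j-\mu}e^{1/z}$, $j\in\Z$. A nonzero submodule contains some $q_j$, because $\C[z^{\pm1}]$ has no nonzero proper ideal stable under $\partial_z$. It then contains all $q_j$, because $zq_j=q_{j+1}$ and $z\partial_zq_j=(j-\mu)q_j-q_{j-1}$. So $Q$ is irreducible.

Let $x\in D$ act on $Q\otimes\Delta$ as $\exp(-z\ad x_-^L)x\in\C[z]\otimes D$. This action commutes with $\nabla=\partial_z\otimes1+1\otimes x_-^L$. Let $P$ be the cokernel of $\nabla$.

\medskip\noindent{\bf Claim 3.} $P$ is irreducible and $F(P,M)$ is reducible.

Choose homogeneous coordinates with $x_-^L=\partial_1$. Then $P\cong Q\otimes\C[\partial_2,\dots,\partial_n]\delta$. Here $t_1$ and $\partial_1$ act on $Q$ as $-z$ and $-\partial_z$, and the other generators act on the second factor as usual. So $P$ is irreducible.

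The module $F(P,M)$ is the cokernel of $\nabla$ on $Q\otimes V$, with $x\in\g$ acting as $e^{-z\ad x_-}x$. Let $\Lambda_\eta(q\otimes v)$ be the coefficient of $z^{-1}$ in $q\,\Phi(\eta,v)\in\C((z^{-1}))$. By \eqref{Phi}, $\Lambda_\eta$ vanishes on the image of $\nabla$, and $\Lambda_\eta\circ x=\Lambda_{\eta\sigma(x)}$. So $\bigcap_{\eta\in\mathcal L}\ker\Lambda_\eta$ is a submodule of $F(P,M)$. Take $w\in M'$ with $\ell(w)\ne0$. By \eqref{bound}, this submodule contains the nonzero class of $q_{-2}\otimes w$ but not the class of $q_{-1}\otimes w$.

Claim 3 contradicts (a), and the proof is complete.
\end{proof}

Condition (c) involves only $R$, and $R=\End M$ when $\dim M<\infty$. This gives the following consequence.

\begin{corollary}
Let $M$ be an irreducible $\g_0$-module, and assume that $\g$ is ample or that $\fu M=0$. Then property {\rm(a)} depends only on the annihilator of $M$ in $U(\g_0)$. If $\dim M<\infty$, it holds if and only if $U(\g)\to D\otimes\End M$ is surjective.
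\end{corollary}

We now fix $P$. For $\g$-submodules $X\subseteq V(M)$ and $T\subseteq V'(M)$ put
\[
\Img_PX=\sum_{v\in X}v_P(P),\qquad\Ker_PT=\bigcap_{\theta\in T}\ker\theta_P .
\]
Lemma \ref{star}(3), applied to the $A$-spans of the $v_P$ and of the $\theta_P$, shows that these are submodules of $F(P,M)$. They take the place of the images and kernels of the de Rham differential in \cite{LLZ}.

\begin{theorem}\label{pair}
Let $\g$ be ample, $P$ an irreducible $D$-module and $M$ any nonzero $\g_0$-module.
\begin{itemize}
\item[(1)] For every submodule $L$ of $F(P,M)$ there are submodules $X\subseteq V(M)$ and $T\subseteq V'(M)$, not both zero, such that
\[
I\cdot\Ker_PT\subseteq\Img_PX\subseteq L\subseteq\Ker_PT .
\]
\item[(2)] $F(P,M)$ is irreducible if and only if $\Img_PX=F(P,M)$ and $\Ker_PT=0$ for all nonzero submodules $X\subseteq V(M)$ and $T\subseteq V'(M)$.
\end{itemize}
\end{theorem}

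\begin{proof}
(1). Put $X=\{v\mid v_P(P)\subseteq L\}$ and $T=\{\theta\mid\theta_P(L)=0\}$. They are submodules by Lemma \ref{star}(3), and $\Img_PX\subseteq L\subseteq\Ker_PT$.

For $c=\sum_ih_i\delta\otimes r_i\otimes\delta'h_i'\in C$ define
\[
\hat c:F(P,M)\to V(M)\otimes P,\qquad p\otimes w\mapsto\sum_i(h_i\delta\otimes r_iw)\otimes h_i'p .
\]
Write $\hat c(u)=\sum_jv_j\otimes p_j$ with the $p_j$ linearly independent. Then
\begin{equation}\label{factor}
c(x)u=\sum_j(v_j)_P(xp_j)\qquad(x\in D).
\end{equation}
If $u\in L$, the left side lies in $L$ by Lemma \ref{field}(1). By density all $v_j$ lie in $X$. So $\hat c(L)\subseteq X\otimes P$.

Let $\lambda$ be a functional on $V(M)$ vanishing on $X$. Then $(\lambda\otimes1)\hat c$ has the form $\theta_P$ with $\theta\in V'(M)$, and it kills $L$. Hence $\theta\in T$. As $\lambda$ was arbitrary, $\hat c(\Ker_PT)\subseteq X\otimes P$. By \eqref{factor}, $I\cdot\Ker_PT\subseteq\Img_PX$.

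If $X$ and $T$ were both zero, then $I$ would kill $F(P,M)$. But $D$ is simple, so $E$ acts faithfully on $F(P,M)$, and $I\ne0$ by Lemma \ref{field}(3).

(2). Since $P$ is faithful, $X\ne0$ implies $\Img_PX\ne0$, and $T\ne0$ implies $\Ker_PT\ne F(P,M)$. So the conditions are necessary. They are sufficient by (1).
\end{proof}

\section{Examples}

Suppose that there is a nonzero homogeneous $\fn$-homomorphism $\xi:A\to\g$. Then $\xi(A)\not\subseteq\fp$ by transitivity, and $(\ad a)^j\xi(A)=\xi(A)$ for every homogeneous $0\ne a\in\fn$. Since $\fa$ is graded, $\g$ is ample. This applies, for example, to the algebra of all vector fields preserving a flag of linear foliations. Finite direct sums of ample algebras are also ample.

Now let $\g$ be one of the simple algebras of polynomial vector fields $W_n^+$, $S_n^+$ ($n\ge2$), $H_{2m}^+$, $K_{2m+1}^+$ ($m\ge1$), with its standard grading. Then $\g_0$ is $\gl_n$, $\mathfrak{sl}_n$, $\mathfrak{sp}_{2m}$ or $\mathfrak{sp}_{2m}\oplus\C\mathsf E$, where $\mathsf E$ is the grading element. These algebras are ample. For $\xi(f)$ take, respectively,
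\[
f\partial_2,\qquad\partial_1(f)\partial_2-\partial_2(f)\partial_1,
\]
the Hamiltonian vector field of $f$, and the contact vector field of $f$.

In each case there is a complex of nonzero $\g$-invariant differential operators
\begin{equation}\label{complex}
F(A,M_0)\xrightarrow{\pi_0}F(A,M_1)\xrightarrow{\pi_1}\cdots\xrightarrow{\pi_{\nu-1}}F(A,M_\nu),
\end{equation}
which starts with functions and ends with volume forms.
\begin{itemize}
\item For $W$ and $S$ it is the de Rham complex: $\nu=n$ and $M_r=\bigwedge^r\C^n$.
\item For $H$ it is the complex of primitive forms \cite{TY}, see also \cite{BDK}. Here $\nu=2m+1$, the modules $M_0=M_\nu$ are trivial, and $M_r=M_{\nu-r}$ is the $r$-th fundamental $\mathfrak{sp}_{2m}$-module for $1\le r\le m$.
\item For $K$ it is the Rumin complex \cite{Ru}. The $\mathfrak{sp}_{2m}$-modules are as for $H$, and $\mathsf E$ acts on $M_r$ by $r$ if $r\le m$ and by $r+1$ if $r>m$.
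\end{itemize}

\begin{theorem}\label{cartan}
Let $\g$ be one of these algebras, $P$ an irreducible $D$-module and $M$ an irreducible $\g_0$-module. Then $F(P,M)$ is reducible if and only if one of the following holds:
\begin{itemize}
\item[(i)] $M\cong M_r$ with $0<r<\nu$;
\item[(ii)] $M\cong M_0$ and $P\cong A$;
\item[(iii)] $M\cong M_\nu$ and $\sum_i\partial_iP\ne P$.
\end{itemize}
\end{theorem}

\begin{proof}
Each $\pi_r$ lies in $D\otimes\Hom(M_r,M_{r+1})$, and both $A$ and $P$ are faithful $D$-modules. So \eqref{complex} remains a complex of nonzero homomorphisms when $A$ is replaced by $P$. This gives reducibility in case (i). In case (ii) the constants form a submodule. On $F(P,M_\nu)=P$ the field $\sum f_i\partial_i$ acts as $\sum\partial_if_i$, so $\sum\partial_iP$ is a nonzero submodule. This settles case (iii).

\medskip\noindent{\bf Claim 1.} If $M$ fails condition (c) of Theorem \ref{main}, then $M\cong M_r$ for some $r$.

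By Lemma \ref{field}(2), $A\otimes r\subseteq B$ implies $r=0$. Put $\gamma=\tau\circ\xi$. It has degree $-\kappa$, where $\kappa=1$ for $W$ and $\kappa=2$ otherwise. As in the proof of Lemma \ref{field}(3), $\gamma=c|_A$ for some $c\in C$ of total degree $-\kappa$.

Let $t=t_1$, a coordinate of degree one. Then $x=\xi(t^\kappa)/\kappa!$ is a long root vector of $\mathfrak s=[\g_0,\g_0]$. For a formal variable $\lambda$, the operator $e^{-\lambda t}\gamma(e^{\lambda t}f)$ is a polynomial in $\lambda$ whose term of top degree $\kappa$ is $\lambda^\kappa f\otimes x$. Its vector field part has degree at most $\kappa-1$, and the coefficient of $\lambda^{\kappa-1}$ in that part kills $t$. Hence the coefficient of $\lambda^{2\kappa}$ in
\[
\gamma(e^{\lambda t}f)\,\gamma(e^{-\lambda t})\in B[[\lambda]]
\]
is $\pm f\otimes x^2$. Thus $x^2M=0$.

The conjugates of $x$ span $\mathfrak s$, and all have square zero on $M$. By the PBW theorem $M$ is finite-dimensional. Its highest weight takes a value at most $1$ on the coroot of the highest root, so it is zero or fundamental for $\mathfrak s$. This proves the claim for $S$ and $H$.

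For $W$, the same computation with $\xi(f)=f\partial_1$ gives $(E_{11}^2-E_{11})M=0$, as in \cite{LLZ}. So all weights of $M$ have entries $0$ or $1$, and $M$ is an exterior power.

For $K$, fix the $\mathfrak s$-module $M$ and let $\mathsf E$ act by a variable scalar $\beta$. The coefficient of $\mathsf E$ in $\gamma(f)$ is $a^R(f)$, where $0\ne a\in\g_{-2}$ is a multiple of the Reeb field. Choose $y\in A$ of degree $2$ with $a^R(y)=1$. The element $\gamma(y^2)\cdot c\in C$ has total degree $0$, so it equals $\delta\otimes r(\beta)\otimes\delta'$. Both $\gamma(y^2)$ and $c$ are affine in $\beta$, with linear coefficients
\[
2y\qquad\text{and}\qquad a^R\delta\otimes1\otimes\delta'-\delta\otimes1\otimes\delta'a^R .
\]
So $r(\beta)\in\End M$ is a quadratic polynomial with leading coefficient $-2$. Therefore (c) fails for at most two values of $\beta$. The complex \eqref{complex} supplies two distinct values. At both, (a) fails by the first paragraph of the proof, with $P=A$ or $P=\Delta$, and hence (c) fails. Claim 1 follows.

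\medskip\noindent{\bf Claim 2.} If $M$ is $M_0$ or $M_\nu$ and neither (ii) nor (iii) holds, then $F(P,M)$ is irreducible.

Put $A^0=F(A,M_0)$ and $A^1=F(A,M_\nu)$. Their graded duals are $V'(M_0)$ and $V'(M_\nu)$. Taking formal adjoints of differential operators identifies these duals with $V(M_\nu)$ and $V(M_0)$, respectively. A nonzero submodule of the graded dual of $A^i$ contains a nonzero functional vanishing on $\g_+A^i$.

For $W$ and $K$ we have $\g_+A^1\supseteq\operatorname{div}\g_+=\fm$, so the dual of $A^1$ is irreducible. For $S$ and $H$ we have $A^1=A^0$. In all cases $\g(t_1)=A$, so $\g_+A^0$ contains all elements of degree $\ge2$. A nonzero submodule of the dual of $A^0$ therefore meets the sum $\C\oplus\g_{-1}$ of its components of degrees $0$ and $-1$. Since $\g_{-1}$ is a nontrivial irreducible $\g_0$-module and generates $\fn$, the submodule contains all components of negative degree.

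Thus a nonzero submodule $X$ of $V(M)$ can be proper only if $M\cong M_\nu$, and then $\Img_PX\supseteq\fn^RP=\sum\partial_iP$. A nonzero submodule $T$ of $V'(M)$ can be proper only if $M\cong M_0$. In that case $\Ker_PT$ is killed by all $\partial_i$, so it is zero unless $P\cong A$. Claim 2 follows from Theorem \ref{pair}(2).

The two claims and Theorem \ref{main} prove the theorem.
\end{proof}

For these four series $\gamma(A)\subseteq I$, and so $\tau(\g)\subseteq I$ because $\g$ is simple. Theorem \ref{pair}(1) then describes all submodules of $F(P,M)$, for irreducible $P$ and arbitrary $M$. They are exactly the subspaces $L$ with $\g L\subseteq\Img_PX\subseteq L$ for some submodule $X$ of $V(M)$.

\begin{example}
The Laurent case of \cite[Theorem 3.1]{LLZ} also follows. Let $W_n$ be the algebra of Laurent polynomial vector fields, and suppose that $M$ satisfies (c) for $W_n^+$. For $x\in W_n$ and $r,r'\in J$ we have
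\[
(1\otimes r)\tau(x)(t_1\otimes r')-(t_1\otimes r)\tau(x)(1\otimes r')=x(t_1)\otimes rr' .
\]
So the image of $U(W_n)$ contains $D[t_1^{-1},\dots,t_n^{-1}]\otimes J^3$. Since $J^3M=M$, the proof of (c)$\Rightarrow$(a) applies.
\end{example}

\begin{example}
A finite-dimensional $\g$ is never ample. An infinite-dimensional simple algebra may also fail to be ample. Grade $W_2^+$ by $\deg t_1=1$ and $\deg t_2=2$. Then $t_1\partial_2\in\fn$ acts nilpotently on $W_2^+/(t_1,t_2)^2W_2^+$, and $(t_1,t_2)^2W_2^+\subseteq\fp$. So $t_1\partial_2\in\fa$. In all these cases, every irreducible $\fl$-module $M$ has an irreducible $P$ for which $F(P,M)$ is reducible.
\end{example}

\begin{example}\label{takiff}
The assumption $\fu M=0$ cannot be dropped from (a)$\Rightarrow$(b). Let $\g\subset W_2^+$ be spanned by the fields $f\partial_2$ and $\hat f=f\partial_1+f't_2\partial_2$ with $f\in\C[t_1]$. It is not ample, since $(\ad\partial_2)^2\g=0$. The algebra $\g_0$ has basis $E_{11}+E_{22}$, $E_{12}$. Let these act on $M=\C$ by $0$ and $1$. Then $f\partial_2$ acts as $\psi(f)=f\partial_2+f'$, and $\hat f$ acts as $\hat f+f''t_2$. We have
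\[
\psi(t_1^2f)\psi(1)-2\psi(t_1f)\psi(t_1)+\psi(f)\psi(t_1^2)=-2f,
\]
so $t_1\in B$. Using $\hat f$ with $f=t_1$ and then $f=t_1^2$, we get $t_2\partial_2\in B$ and $t_2\in B$. Hence $B=D$, and (a) holds.
\end{example}

\end{document}
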